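\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\def\rr{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\EE{\mathcal{E}}
\def\QQ{\mathcal{Q}}
\def\pa{\partial}

\begin{document}

\title{The optimal bound in the near-equality case of the\\ Positive Mass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete asymptotically flat $n$-manifold of nonnegative scalar curvature with an end of mass $m$ that is harmonically flat outside the unit ball. D.\ Lee proved that the conformal factor $U$ tends to $1$ on $|x|\geq a$ as $m\to0$, for a certain $a=a(n)$. We find the asymptotically exact form of this theorem. The largest possible value of $|U-1|$ on $|x|\geq a$ is $(1+o(1))\big(K(a)\sqrt m+\frac m2a^{2-n}\big)$ as this quantity tends to zero. Here $K$ is explicit, the error is uniform over all $a>1$, and there is no restriction on the dimension or the topology. We also bound the center of mass and determine all limits of $(U-1)/\sqrt m$. The proof rests on a mass inequality with optimal constant that does not require harmonic flatness.
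\end{abstract}

\section{Introduction}

By the Positive Mass Theorem, Euclidean space is the unique minimizer of mass among complete asymptotically flat manifolds of nonnegative scalar curvature. This paper determines how far from Euclidean a harmonically flat end of small mass can be. We begin by fixing terminology. Manifolds are connected, without boundary, and of dimension $n\geq3$. We write $\delta$ for the Euclidean metric and $\omega$ for the area of the unit sphere in $\rr^n$.

\begin{defin}
A manifold $(M,g)$ is \emph{asymptotically flat} if, outside a compact set, it consists of finitely many \emph{ends}, each identified with the exterior of a ball in $\rr^n$ in such a way that $\pa^j(g-\delta)=O(|x|^{-p-j})$ for $j\leq2$ and the scalar curvature satisfies $R_g=O(|x|^{-q})$, where $p>(n-2)/2$ and $q>n$. One end is always distinguished, and its \emph{mass} is
$$m=\frac1{2(n-1)\omega}\lim_{\rho\to\infty}\int_{|x|=\rho}(\pa_ig_{ij}-\pa_jg_{ii})\frac{x^j}{|x|}.$$
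We say that \emph{positivity holds on $M$} if $m\geq0$ for every end of every complete asymptotically flat metric on $M$ with $R_g\geq0$.
\end{defin}

Positivity was established by R.\ Schoen and S.-T.\ Yau for $n<8$ \cite{SY79,Sch89} and by E.\ Witten for spin manifolds \cite{Wit81}. S.\ Brendle and Y.\ Wang have recently proved it in all dimensions \cite{BW26}; see \cite[Section 2]{WZ26} for the statement in the present form. So it is no longer a restriction on $M$. As in \cite{Lee09}, we carry it as a hypothesis, and our arguments do not depend on how it is proved.

\begin{defin}
Let $\HH$ be the class of complete asymptotically flat $(M^n,g)$ such that $R_g\geq0$, positivity holds on $M$, and the distinguished end has a chart $\{|x|>1\}$ in which
$$g=U^{\frac4{n-2}}\delta,\qquad U>0,\qquad\Delta U=0,\qquad\lim_{x\to\infty}U=1.$$
For $\mu>0$ and $a>1$, put
$$S(\mu,a)=\sup\big\{|U(x)-1|:\ (M,g)\in\HH,\ m\leq\mu,\ |x|\geq a\big\}.$$
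\end{defin}

A ball of radius $R$ can be substituted for the unit ball by replacing $x$ with $x/R$ and $m$ with $mR^{2-n}$. In this notation, the theorem of D.\ Lee reads as follows.

\begin{thm}[Lee \cite{Lee09}]\label{lee}
There is a constant $a=a(n)$ such that $S(\mu,a)\to0$ as $\mu\to0$.
\end{thm}

This result is used in the proofs of the Riemannian Penrose inequality in \cite{BL09} and \cite{BZ26}. Lee's argument needs $a$ to be large, and it gives the rate $\mu^{1/8}$. For spin manifolds, a compactness argument of H.\ Bray \cite[Section 12]{Bra01} allows every $a>1$, without a rate. Our main result identifies $S$ to leading order throughout the range in which it is small. Define $K(a)>0$ and $S_0(\mu,a)$ by
\begin{gather*}
K(a)^2=\frac12\sum_{\ell=2}^\infty\binom{\ell+n-3}{\ell}\frac{\ell(\ell-1)}{(\ell+n-2)(\ell+n-1)}\,a^{-2(\ell+n-2)},\\
S_0(\mu,a)=K(a)\sqrt\mu+\frac\mu2\,a^{2-n}.
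\end{gather*}

\begin{thm}[Main Theorem]\label{main}
For every $n\geq3$ and $\eta>0$ there is an $\epsilon_0>0$ such that
$$(1-\eta)\,S_0(\mu,a)\leq S(\mu,a)\leq(1+\eta)\,S_0(\mu,a)$$
for all $a>1$ and $\mu>0$ with $S_0(\mu,a)\leq\epsilon_0$.
\end{thm}

Equivalently, the largest mass threshold that forces $|U-1|<\epsilon$ on $|x|\geq a$ is
$$(1+o(1))\left(\frac{2\epsilon}{K(a)+\sqrt{K(a)^2+2\epsilon a^{2-n}}}\right)^2\qquad\text{as }\epsilon\to0,$$
uniformly in $a\in(1,\infty)$. When $n=3$ the series sums to $2K(a)^2=(a^2-1)^{-1}+6+(6a^2-2)\log(1-a^{-2})$. In general, the binomial series and the term $\ell=2$ give, respectively,
\begin{equation}\label{Kasym}
K(a)^2\sim2^{1-n}(a-1)^{2-n}\quad(a\to1),\qquad a^{2n}K(a)^2\to K_\infty^2:=\frac{(n-1)(n-2)}{2n(n+1)}\quad(a\to\infty).
\end{equation}
Some smallness assumption is necessary, because Schwarzschild metrics centered near the unit sphere show that $S(\mu,a)\geq\frac\mu2(a-1)^{2-n}$. We do not determine $S(\mu,a)$ exactly for fixed $\mu$ and $a$, and our $\epsilon_0$ is not explicit.

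The function $K$ comes from a sharp constraint on the multipole moments. Write $r=|x|$ and
$$U=1+\frac m2r^{2-n}+\sum_{\ell\geq1}r^{2-n-\ell}Y_\ell,$$
where $Y_\ell$ is a spherical harmonic of degree $\ell$. Let $\|Y_\ell\|^2$ be the average of $Y_\ell^2$ over the sphere.

\begin{thm}\label{multi}
{\rm(a)} Every $(M,g)\in\HH$ satisfies $\|Y_1\|\leq C(n)m$. That is, if $m>0$, the center of mass lies in a ball whose radius depends only on $n$.

{\rm(b)} Every sequence in $\HH$ with $0<m_i\to0$ has a subsequence along which $(U_i-1)/\sqrt{m_i}$ converges locally uniformly on $|x|>1$. The functions that occur as limits are exactly the sums $\sum_{\ell\geq2}r^{2-n-\ell}Y_\ell$ with
$$\sum_{\ell\geq2}\alpha_\ell\|Y_\ell\|^2\leq1,\qquad\alpha_\ell=\frac{2(2\ell+n-2)(\ell+n-2)(\ell+n-1)}{(n-2)\,\ell(\ell-1)}.$$
\end{thm}

These constants depend on what happens in the part of $M$ outside the chart, about which we assume nothing. We obtain them from the next theorem, in which harmonic flatness plays no role. Here $\dot H^1$ is the completion of $C_c^\infty$ in the Dirichlet norm, $\capa$ is the associated capacity, and a symmetric $2$-tensor on $\rr^n$ is \emph{TT} if it is divergence-free and trace-free. We call an embedding $\Phi$ \emph{asymptotic to the end} if, in the distinguished chart, $\Phi(y)-y\to0$ and $d\Phi\to I$ as $y\to\infty$.

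\begin{thm}\label{general}
Let $(M,g)$ be complete and asymptotically flat with $R_g\geq0$ and $m>0$, and suppose that positivity holds on $M$. Then there are a compact set $Z\subset\rr^n$, an embedding $\Phi:\rr^n\smallsetminus Z\to M$ asymptotic to the end, and a smooth symmetric tensor $h\in\dot H^1(\rr^n)$ with $|h|\leq\frac12$, such that
$$\Phi^*g=\delta+h\ \text{ off }Z,\qquad\capa Z+\int_{\rr^n}|\pa h|^2\leq C(n)m.$$
Moreover $h=\tau+\mathcal L_X\delta+e$, where the three terms lie in $\dot H^1$, the tensor $\tau$ is TT, and
$$\frac1{8(n-1)\omega}\int_{\rr^n}|\pa\tau|^2\leq m,\qquad\|e\|_{L^{\frac n{n-2},\infty}}\leq C(n)m.$$
The coefficient $\frac1{8(n-1)\omega}$ cannot be increased.
\end{thm}

The energy of $\tau$ is the second-order term of the mass at the Euclidean metric, as computed by D.\ Brill and S.\ Deser \cite{BD68}; see \cite{Wiy21} for a second-order computation outside a ball. Such expansions concern metrics already known to be nearly Euclidean, whereas Theorem \ref{general} makes no such assumption. The remainder $e$ has the size of the Schwarzschild term $m|x|^{2-n}$.

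There is by now a large literature on small mass. H.\ Bray and F.\ Finster \cite{BF02} obtained curvature estimates using spinors. G.\ Huisken and T.\ Ilmanen \cite{HI01} conjectured convergence to $\rr^n$ after the removal of regions with small boundary area. This was proved by C.\ Dong and A.\ Song \cite{DS25} for $n=3$ and by G.\ Wang and Y.\ Zhang \cite{WZ26} for all $n$. The last paper is the closest to ours. For ends with harmonic asymptotics, it produces a chart with distortion $C\sqrt\epsilon$ outside a hypersurface of area $C(m/\epsilon)^{(n-1)/(n-2)}$. Thus the square-root scaling already appears there, although sharp constants and pointwise bounds for $U$ do not. The idea of using minimal graphs as coordinates is due to Wang and Zhang, and Appendix A adapts their construction to our needs. To reach the sharp constant we carry out, inside this chart, the deformation argument of Schoen and Yau \cite{SY79} on which Lee's proof is based.

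\section{Proof of Main Theorem}

In this section we assume Theorem \ref{general}, whose proof is independent of Lemmas \ref{apriori}--\ref{half} and is given in Section 3. Set
$$c_n=\frac{4(n-1)}{n-2}>4,\qquad\MM=2(n-1)\omega m,\qquad2^*=\frac{2n}{n-2}.$$
Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$. Tensors are symmetric $2$-tensors. We fix a smooth cutoff $\chi:\rr\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We often use the Sobolev inequality $\|\phi\|_{2^*}\leq C\|\nabla\phi\|_2$ for functions vanishing at infinity on a half-space or on the exterior of a ball. It needs no boundary condition, and $C$ does not depend on the ball.

For a metric $\gamma$ in coordinates we have the classical identity
\begin{equation}\label{einstein}
R_\gamma\sqrt{\det\gamma}=\dv b_\gamma(\pa\gamma)+q_\gamma(\pa\gamma,\pa\gamma),
\end{equation}
where $\dv$ is the Euclidean divergence and
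$$b_\gamma(\pa\gamma)^k=\sqrt{\det\gamma}\,(\gamma^{ij}\Gamma^k_{ij}-\gamma^{ik}\Gamma^j_{ij}),\qquad q_\gamma(\pa\gamma,\pa\gamma)=\sqrt{\det\gamma}\,\gamma^{ij}(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}).$$
Thus $b_\gamma$ is linear, $q_\gamma$ is symmetric bilinear, and both depend smoothly on the matrix $\gamma$. We omit the subscript when $\gamma=\delta$, so that $b(\pa h)=\dv h-\nabla\tr h$ and
$$q(\pa h,\pa h)=-\tfrac14|\pa h|^2+\tfrac12\pa_lh_{ik}\pa_kh_{il}-\tfrac12\dv h\cdot\nabla\tr h+\tfrac14|\nabla\tr h|^2.$$

Given a tensor $k\in\dot H^1(\rr^n)$, let $\hat k^\perp(\xi)$ be the restriction of its Fourier transform to $\xi^\perp$. Splitting $\hat k^\perp$ into its trace-free part and its trace gives the decomposition
\begin{equation}\label{york}
k=k^{TT}+\mathcal L_X\delta-\tfrac4{n-2}u_k\delta,\qquad c_n\Delta u_k=\dv b(\pa k),
\end{equation}
with all terms in $\dot H^1$. The symbol of $\int q(\pa k,\pa k)$ is $\frac14|\xi|^2(|\tr\hat k^\perp|^2-|\hat k^\perp|^2)$. Hence
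\begin{equation}\label{Q}
\QQ(h,k):=\int_{\rr^n}q(\pa h,\pa k)=-\frac14\int\langle\pa h^{TT},\pa k^{TT}\rangle+c_n\int\nabla u_h\cdot\nabla u_k.
\end{equation}
We write
$$\EE(k)=\frac1{8(n-1)\omega}\int|\pa k^{TT}|^2.$$

Positivity enters through the following standard consequence of the conformal method; compare \cite{SY79} and \cite[Section 6]{Bra01}. Call a function on $M$ \emph{admissible} if it differs by an element of $\dot H^1(M)$ from a smooth function that is $1$ near infinity in the distinguished end and $0$ near infinity in the others. Let
$$I_g(v)=\int_M(c_n|\nabla v|^2+R_gv^2)\,dV_g.$$
Call $g$ \emph{coercive} if $I_g$ is bounded below on $C_c^\infty(M)$ by a positive multiple of the Dirichlet energy.

\begin{lem}\label{pmt}
Suppose that positivity holds on $M$, and let $g$ be a coercive, complete, asymptotically flat metric, with $R_g$ of any sign. Then $I_g$ has a smooth positive minimizer $v$ among admissible functions. It tends to $1$ in the distinguished end and to $0$ in the others, and $I_g(v)\leq\MM$.
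\end{lem}

\begin{proof}
Existence follows from coercivity, and smoothness and the limits follow from elliptic estimates. Since $|v|$ is also a minimizer, the strong maximum principle gives $v>0$.

Suppose first that $g$ is Euclidean near infinity in every end. Let $v'>0$ minimize $I_g$ on $1+\dot H^1$. For $\epsilon>0$ the metric $(v+\epsilon v')^{4/(n-2)}g$ is complete, asymptotically flat and scalar-flat, so its mass is nonnegative. Letting $\epsilon\to0$ shows that $v=1+Ar^{2-n}+O(r^{1-n})$ with $A\geq0$. Integration by parts gives
\begin{equation}\label{flux}
I_g(v)=-4(n-1)\omega A\leq0.
\end{equation}

In general, replace $g$ in each end by $g_L=\delta+\chi(r/L)(g-\delta)$. As $L\to\infty$, the function $R_{g_L}\sqrt{\det g_L}-R_g\sqrt{\det g}$ tends to zero in $L^{n/2}$ and in $L^{2n/(n+2)}$, because $p>(n-2)/2$. By (\ref{einstein}), its integral over the distinguished end tends to $-\MM$. By the Sobolev inequality, $g_L$ is coercive for large $L$, and
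$$|I_{g_L}(v)-I_g(v)+\MM|\leq o(1)(1+\|\nabla v\|_2^2)$$
for all admissible $v$. The minimizers $v_L$ of $I_{g_L}$ therefore satisfy $I_g(v_L)\leq\MM+o(1)(1+\|\nabla v_L\|_2^2)$. Coercivity of $g$ now bounds $\|\nabla v_L\|_2$, and we let $L\to\infty$.
\end{proof}

The first step is an estimate of the correct order that holds up to the unit sphere. It is a localized form of Lee's argument.

\begin{lem}\label{apriori}
If $(M,g)\in\HH$, $|x|>1$ and $m\leq c(|x|-1)^{n-2}$, then
$$|U(x)-1|\leq C\sqrt m\,(|x|-1)^{-\frac{n-2}2}.$$
\end{lem}

\begin{proof}
Let $\eta\in(0,\frac12)$ be a constant to be chosen. Let $\rho\geq1$ be the least radius such that $|U-1|\leq\eta$ on $|x|>\rho$, and set
$$N=\sup_{|x|>\rho}(|x|-\rho)^{\frac{n-2}2}|U(x)-1|<\infty.$$
Fix $x_0$ with $d=|x_0|-\rho>0$, and translate and rescale so that $B_d(x_0)$ becomes $B_1(0)$. The mass becomes $m'=md^{2-n}$. With $N'=Nd^{(2-n)/2}$ we have $\|U-1\|_{C^2(B_{1/2})}\leq C\min(\eta,N')$. Also $B_1$ lies in a half-space on which $|U-1|\leq\frac12$.

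Let $k=\varphi A$, where $A$ is a constant tensor of norm one and $\varphi\in C_c^\infty(B_{1/2})$ is a fixed radial function of integral one. Then $R_{g+tk}dV_{g+tk}-R_gdV_g=(tf+O(t^2))\,dx$ on $B_{1/2}$, with $|f|\leq C$. Since $R_g=0$ and
\begin{equation}\label{ricci}
\ric_g=-2U^{-1}\nabla^2U+O(|\nabla U|^2)
\end{equation}
there, the mean value property gives
$$\int f=-\int\langle\ric_g,k\rangle_g\,dV_g=2\langle\nabla^2U(0),A\rangle+O(\eta N').$$
By the Sobolev inequality on the half-space, $g+tk$ is coercive for $|t|\leq t_0(n)$. For the same reason, an admissible $v$ with $T=\|\nabla v\|_{L^2(M,g)}$ satisfies
$$I_{g+tk}(v)\geq3T^2+t\int f-C|t|(T+T^2)-Ct^2\geq t\int f-Ct^2.$$
Lemma \ref{pmt} yields $t\int f\leq C(m'+t^2)$ for $|t|\leq t_0$. Together with $|f|\leq C$, this implies $|\int f|\leq C\sqrt{m'}$. In the original scale,
$$|\nabla^2U(x_0)|\leq C(\sqrt m+\eta N)\,d^{-\frac{n+2}2},$$
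with $C$ independent of $\eta$. Integrating twice along rays from infinity gives $N\leq C(\sqrt m+\eta N)$. We fix $\eta=\eta(n)$ so small that $N\leq C\sqrt m$.

If $\rho>1$, then $|U-1|=\eta$ at some point with $|x|=\rho$. Since $U$ is positive and harmonic, $|\nabla U|\leq2n/(\rho-1)$ on $|x|\geq\rho$. So $|U-1|\geq\eta/2$ at a point with $|x|-\rho=\eta(\rho-1)/(4n)$, and the bound on $N$ gives $(\rho-1)^{n-2}\leq Cm$. For small $c$, the hypothesis therefore implies $|x|-\rho\geq(|x|-1)/2$, and the lemma follows.
\end{proof}

In particular $U\equiv1$ if $m=0$, and we assume $m>0$ from now on. The next lemma transfers Theorem \ref{general} to the given coordinates of the end.

\begin{lem}\label{test}
Let $\Omega\subset\rr^n$ be a bounded connected smooth domain, let $k\in C_c^\infty(\Omega)$ be a tensor, and let $d_0>0$. There are $m_0,C>0$, depending only on $n,\Omega,k,d_0$, with the following property. Let $(M,g)$ be obtained from an element of $\HH$ by rescaling and a rigid motion of the chart, so that $U$ is defined outside a ball $B$. If $\operatorname{dist}(\Omega,B)\geq d_0$ and $m\leq m_0$, then
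$$\left|\int\langle\nabla^2U,k\rangle\,dx\right|\leq2(n-1)\omega\sqrt{m\,\EE(k)}+Cm.$$
\end{lem}

\begin{proof}
By Lemma \ref{apriori}, $|U-1|\leq C\sqrt m$ outside the $d_0/2$-neighborhood of $B$. Hence $\|U-1\|_{C^2(\Omega)}\leq C\sqrt m$. Take $Z,\Phi,h$ from Theorem \ref{general}, and let $F=\Phi^{-1}$. Choose a smooth $\zeta:\rr^n\to[0,1]$ that vanishes near $Z$, equals $1$ near infinity, and has $\int|\nabla\zeta|^2\leq Cm$. Transplant it to $M$ by $\Phi$ and extend it by zero. The Sobolev inequality outside the $d_0/2$-neighborhood of $B$ gives $\|1-\zeta\|_{H^1(\Omega)}\leq C\sqrt m$.

We first show that $F$ is close to a rigid motion on $G=\Omega\cap\{\zeta>0\}$. The Jacobian matrix $J=\pa F/\pa x$ satisfies
$$J^T(\delta+h\circ F)J=U^{\frac4{n-2}}\delta.$$
So $J$ and $J^{-1}$ are bounded, and $\|J^TJ-I\|_{L^2(G)}\leq C\sqrt m$. The transformation law for Christoffel symbols gives $|\pa J|\leq C(|\pa h|\circ F+|\nabla U|)$. By the Poincar\'e inequality, $\zeta J$ is within $C\sqrt m$ of a constant matrix in $L^2(\Omega)$, and this matrix must be within $C\sqrt m$ of an orthogonal one. After an orthogonal transformation of the target of $F$, we have $\|\zeta J-I\|_{L^2(\Omega)}\leq C\sqrt m$.

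After a translation of the target, each $F^j-x^j$ has median zero on $G$. The functions $\zeta\min((F^j-x^j)_\pm,1)$ then vanish on at least half of $\Omega$, and their gradients are bounded by $|\nabla\zeta|+\zeta|J-I|$. A second use of the Poincar\'e inequality shows that
$$\Xi:=(1-\zeta)+|\nabla\zeta|+|\pa J|+|J-I|+\min(|F-x|,1)\quad\text{satisfies}\quad\|\Xi\|_{L^2(G)}\leq C\sqrt m.$$

Let $k'=\Phi^*(\zeta k)\in C_c^\infty(\rr^n\smallsetminus Z)$. We claim that
\begin{equation}\label{kk}
\|\pa k'-\pa k\|_{L^2(\rr^n)}\leq C\sqrt m.
\end{equation}
By the chain rule, $|\pa k'-\pa k|\circ F\leq C\Xi$ on $G$. Off $F(G)$ we have $\pa k'=0$ almost everywhere. It thus suffices to show that $\supp k\smallsetminus F(G)$ has measure at most $Cm$. Choose a connected smooth domain $\Omega_0$ with $\supp k\subset\Omega_0\Subset\Omega$, and a function $\psi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_0$. The function $\psi'=(\zeta\psi)\circ\Phi$ vanishes off $F(G)$, and $(|\psi'-\psi|+|\nabla\psi'-\nabla\psi|)\circ F\leq C\Xi$ on $G$. Hence
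$$\|\nabla\psi'\|_{L^2(\Omega_0)}+\|\psi'-1\|_{L^2(\Omega_0\cap F(G))}\leq C\sqrt m.$$
The measure of $\Omega_0\cap F(G)$ is bounded below for small $m$, because $F$ is injective, $J^{-1}$ is bounded, and $F$ is close to the identity on most of $\Omega$. So the Poincar\'e inequality gives $\|\psi'-1\|^2_{L^2(\Omega_0)}\leq Cm$. This proves (\ref{kk}).

Now compute the first variation of $\int R\,dV$ in the direction $\zeta k$ in both charts. In the chart $x$, by (\ref{ricci}), it is
$$-\int\langle\ric_g,\zeta k\rangle_g\,dV_g=2\int\langle\nabla^2U,k\rangle\,dx+O(m).$$
In the chart $\Phi$, by (\ref{einstein}), (\ref{kk}) and $\|h\|_{2^*}\leq C\sqrt m$, it is
$$\int\big(2q_{\delta+h}(\pa h,\pa k')+O(|\pa h|^2)\big)=2\QQ(h,k)+O(m).$$
By (\ref{Q}), $\QQ(h,k)=-\frac14\int\langle\pa\tau,\pa k^{TT}\rangle+\QQ(e,k)$. The first term has absolute value at most $2(n-1)\omega\sqrt{m\EE(k)}$. After an integration by parts, the second is bounded by $C\int|e||\pa^2k|\leq Cm$.
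\end{proof}

Consequently, if $u$ is a limit of $(U_i-1)/\sqrt{m_i}$ with $m_i\to0$, either on the exterior of the unit ball or on a half-space arising as a limit of exteriors of balls, then
\begin{equation}\label{limit}
\left|\int\langle\nabla^2u,k\rangle\right|\leq2(n-1)\omega\sqrt{\EE(k)}
\end{equation}
for all smooth $k$ compactly supported in the domain of $u$. The following examples will show that nothing has been lost.

\begin{lem}\label{examples}
Let $k\in C_c^\infty(\rr^n)$ be a tensor. For small $t>0$ there is a complete, scalar-flat, asymptotically flat metric on $\rr^n$ that equals $U_t^{4/(n-2)}\delta$ off $\supp k$, with $U_t\to1$ at infinity. As $t\to0$, its mass is $t^2(\EE(k)+o(1))$, and $(U_t-1)/t\to u_k$ locally uniformly off $\supp k$.
\end{lem}

\begin{proof}
The metric $g_t=\delta+tk$ is coercive for small $t$. Let $U_t$ be the minimizer of $I_{g_t}$, and take the metric $U_t^{4/(n-2)}g_t$. Since $R_{g_t}=t\dv b(\pa k)+O(t^2)$, we have $(U_t-1)/t\to u_k$ in $\dot H^1$. The convergence is locally uniform where these functions are harmonic. By (\ref{flux}), (\ref{einstein}), (\ref{york}) and (\ref{Q}),
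$$\MM=-I_{g_t}(U_t)=-t^2\Big(c_n\int|\nabla u_k|^2+2\int u_k\dv b(\pa k)+\QQ(k,k)\Big)+o(t^2)=\frac{t^2}4\int|\pa k^{TT}|^2+o(t^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Put $p_\ell=\ell(\ell-1)$, $s_\ell=(\ell+n-2)(\ell+n-1)$ and $\nu_\ell=2\ell+n-2$, so that $\alpha_\ell=2\nu_\ell s_\ell/((n-2)p_\ell)$. We use the tensors
$$k=f\,x\otimes x,\qquad f=\sum f_\ell,\qquad f_\ell=\varphi(r)W_\ell,$$
where the sum is finite, $W_\ell$ is a spherical harmonic of degree $\ell$, and $\varphi\in C_c^\infty(0,\infty)$ is nonnegative with integral one.

Since $\hat k=-\nabla^2\hat f$, the trace-free part of $\hat k^\perp$ is $-|\xi|^{-2}$ times the trace-free spherical Hessian of $\hat f$. On the eigenspace with eigenvalue $\lambda=\ell(\ell+n-2)$, Bochner's formula shows that the trace-free Hessian multiplies squared $L^2$ norms by $\frac{n-2}{n-1}\lambda(\lambda-n+1)=\frac{n-2}{n-1}p_\ell s_\ell$, and that different eigenspaces remain orthogonal. The Fourier transform preserves the degree $\ell$. Therefore
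\begin{equation}\label{radial}
\int|\pa k^{TT}|^2=\frac{n-2}{n-1}\sum p_\ell s_\ell\|f_\ell\|_{\dot H^{-1}}^2.
\end{equation}
Note also that $\langle\nabla^2u,k\rangle=fr^2\pa_r^2u$, and that $r^2\pa_r^2$ multiplies $r^{2-n-\ell}$ by $s_\ell$ and $r^\ell$ by $p_\ell$.

(a) Take $f=\varphi(r)x^j/r$ with $\varphi$ supported in $(2,3)$. Then $\EE(k)=0$ because $p_1=0$, and Lemma \ref{test} gives $\|Y_1\|\leq Cm$ for $m\leq m_0$. For $m>m_0$ we use $U>0$, which bounds $\|Y_1\|$ by a multiple of the average of $U$ over $|x|=2$. This average is $1+2^{1-n}m\leq Cm$.

(b) Subsequential convergence follows from Lemma \ref{apriori}. Given finitely many $Y_\ell$ with $\ell\geq2$, set $\Sigma=\sum\alpha_\ell\|Y_\ell\|^2$ and
$$W_\ell=-c_n\nu_\ell Y_\ell/p_\ell.$$
Let $\varphi$ concentrate at $r=1$, from either side. Then $f_\ell$ converges in $\dot H^{-1}$ to the measure with density $W_\ell$ on the unit sphere. The image of this measure under $(-\Delta)^{-1}$ is $\nu_\ell^{-1}\min(r^\ell,r^{2-n-\ell})W_\ell$, so its squared norm is $\omega\|W_\ell\|^2/\nu_\ell$. By (\ref{radial}), $\EE(k)\to\Sigma$.

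Let $u$ be a limit of $(U_i-1)/\sqrt{m_i}$. By Lemma \ref{apriori} it is harmonic and vanishes at infinity. It has no term of degree $0$, and by (a) it has none of degree $1$. Take finitely many of its coefficients $Y_\ell$, and let $\varphi$ concentrate from $r>1$. Then
$$\int\langle\nabla^2u,k\rangle\to-\omega c_n\sum\frac{\nu_\ell s_\ell}{p_\ell}\|Y_\ell\|^2=-2(n-1)\omega\Sigma.$$
So (\ref{limit}) gives $\Sigma\leq\sqrt\Sigma$, that is, $\Sigma\leq1$.

For the converse, let $\varphi$ concentrate from $r<1$. For a homogeneous harmonic polynomial $P$ of degree $\ell$ we have $\int P\dv b(\pa k)=\int\langle\nabla^2P,k\rangle=p_\ell\int Pf$. Hence on $|x|>1$,
\begin{equation}\label{realize}
u_k=c_n^{-1}\sum p_\ell\Delta^{-1}f_\ell\to\sum r^{2-n-\ell}Y_\ell,\qquad\text{while}\qquad\EE(k)\to\Sigma.
\end{equation}
The metrics of Lemma \ref{examples} belong to $\HH$, since $\rr^n$ is spin and $\supp k\subset B_1$. The set of limits is closed under locally uniform convergence, so it contains every finite sum with $\Sigma=1$. Any sum with $\Sigma\leq1$ is a locally uniform limit of these: truncate it, and make up the deficit with one term of very high degree.
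\end{proof}

This also proves the last sentence of Theorem \ref{general}. A larger coefficient there would improve (\ref{limit}) by a fixed factor, and would thus exclude the limits with $\Sigma=1$.

To let $a$ approach $1$, we need the corresponding linear problem on a half-space.

\begin{lem}\label{half}
{\rm(a)} If $u$ is harmonic on $\{x_n>0\}$, satisfies $|u|\leq Cx_n^{(2-n)/2}$, and obeys (\ref{limit}), then $|u(e_n)|\leq2^{(1-n)/2}$.

{\rm(b)} For every $\eta>0$ there is a tensor $k\in C_c^\infty(\{x_n<0\})$ with $\EE(k)<1$ and $u_k(e_n)>(1-\eta)2^{(1-n)/2}$.
\end{lem}

\begin{proof}
Let $\Delta'$ be the Laplacian in $x'=(x_1,\dots,x_{n-1})$, and take $k=f\,e_n\otimes e_n$. Then $\dv b(\pa k)=-\Delta'f$, and $\hat k^\perp$ has rank at most one and trace $|\xi'|^2|\xi|^{-2}\hat f$. So
\begin{equation}\label{flat}
\EE(k)=\frac{n-2}{8(n-1)^2\omega}\|\Delta'f\|^2_{\dot H^{-1}}=\frac2{(n-2)\omega}\int|\nabla u_k|^2.
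\end{equation}
Let $\Psi=\min(|x-e_n|^{2-n},|x+e_n|^{2-n})$. The measure $-\Delta\Psi$ is $(n-2)\omega$ times the harmonic measure of the half-space with pole $e_n$. Thus $\int\nabla\Psi\cdot\nabla\bar u=(n-2)\omega\,\bar u(e_n)$ for every $\bar u\in\dot H^1(\rr^n)$ that is harmonic on $\{x_n>0\}$. Taking $\bar u=\Psi$ computes $\|\nabla\Psi\|_2$, and we obtain
\begin{equation}\label{eval}
\bar u(e_n)^2\leq2^{1-n}\cdot\frac2{(n-2)\omega}\int_{\rr^n}|\nabla\bar u|^2,
\end{equation}
with equality for multiples of $\Psi$.

(a) Since $\pa_n^2u=-\Delta'u$, inequality (\ref{limit}) says that $|\int u\,\Delta'f|^2\leq\frac12(n-2)\omega\|\Delta'f\|_{\dot H^{-1}}^2$ for $f\in C_c^\infty(\{x_n>0\})$. By the Hahn--Banach theorem there is $\bar u\in\dot H^1(\rr^n)$ with $\int|\nabla\bar u|^2\leq\frac12(n-2)\omega$ and $\Delta'(u-\bar u)=0$ on the half-space. Mollifications of $u-\bar u$ are bounded on horizontal hyperplanes, so $u-\bar u$ depends only on $x_n$, by Liouville's theorem. Distant horizontal translates of $\bar u$ tend weakly to zero, so $u-\bar u$ is a limit of horizontal translates of $u$. It is therefore an affine function of $x_n$ bounded by $Cx_n^{(2-n)/2}$, and hence zero. Now apply (\ref{eval}).

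(b) Suppose that $\phi\in\dot H^1$ is orthogonal to $u_k$ for all $f\in C_c^\infty(\{x_n<0\})$. Then $\Delta'\phi=0$ on $\{x_n<0\}$, so $\phi=0$ there, because $\phi\in L^{2^*}$. As $\Delta\Psi$ is carried by $\{x_n=0\}$, it follows that $\phi$ is orthogonal to $\Psi$. Thus $\Psi$ is a limit in $\dot H^1$ of such functions $u_k$. The claim follows from (\ref{flat}) and the equality case of (\ref{eval}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_0(\mu_i,a_i)\to0$. It suffices to show that $S(\mu_i,a_i)/S_0(\mu_i,a_i)\to1$ along a subsequence. We may therefore assume that $a_i\to a\in[1,\infty]$ and that $\mu_i$ converges in $[0,\infty]$. By the maximum principle, only points with $|x|=a_i$ need to be considered.

\emph{Case 1: $1<a<\infty$.} Here $\mu_i\to0$ and $S_0(\mu_i,a_i)\sim K(a)\sqrt{\mu_i}$. The spherical harmonics of degree $\ell$ form a space of dimension $d_\ell=\frac{\nu_\ell}{n-2}\binom{\ell+n-3}\ell$. They satisfy $|Y_\ell|^2\leq d_\ell\|Y_\ell\|^2$, with equality at the pole of a zonal harmonic. By the Cauchy--Schwarz inequality, the maximum of $u(x)$ over the limits in Theorem \ref{multi}(b) is
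$$\Big(\sum_{\ell\geq2}\frac{d_\ell}{\alpha_\ell}|x|^{-2(\ell+n-2)}\Big)^{1/2}=K(|x|).$$
This gives the upper bound. Fix $x$ with $|x|=a$, and $\eta>0$. By (\ref{realize}) there is a $k$ supported in $B_1$ with $\EE(k)<1$ and $u_k(x)>(1-\eta)K(a)$. Lemma \ref{examples} with $t=\sqrt{\mu_i}$ gives the lower bound.

\emph{Case 2: $a=1$.} By (\ref{Kasym}), $\mu_i':=\mu_i(a_i-1)^{2-n}\to0$ and $S_0(\mu_i,a_i)\sim2^{(1-n)/2}\sqrt{\mu_i'}$. Take any elements of $\HH$ with masses at most $\mu_i$, and any points $x_i$ with $|x_i|=a_i$. Dilate by $(a_i-1)^{-1}$ and move the charts rigidly, so that $x_i$ becomes $e_n$ and the unit ball becomes a ball in $\{x_n<0\}$ tangent to $\{x_n=0\}$ at the origin. These balls exhaust $\{x_n<0\}$, and the new masses satisfy $m_i'\leq\mu_i'$. By Lemmas \ref{apriori} and \ref{test}, a subsequence of $(U_i-1)/\sqrt{m_i'}$ converges to a function as in Lemma \ref{half}(a). This gives the upper bound. The tensor of Lemma \ref{half}(b) is supported in the $i$-th ball for large $i$, so Lemma \ref{examples} with $t=\sqrt{\mu_i'}$ gives the lower bound.

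\emph{Case 3: $a=\infty$.} Suppose first that $\mu_i$ is bounded away from zero. Then $S_0(\mu_i,a_i)\sim\frac12\mu_ia_i^{2-n}$, and the latter value is attained by a Schwarzschild metric. By the Harnack inequality, every element of $\HH$ has $U\leq C(1+m)$ on $|x|=2$. Hence $|U-1-\frac m2r^{2-n}|\leq C(1+m)r^{1-n}$ for $r\geq3$, which gives the upper bound.

Now suppose that $\mu_i\to0$. By Lemma \ref{apriori} and Theorem \ref{multi}(a),
$$U-1=\frac m2r^{2-n}\big(1+O(r^{-1})\big)+r^{-n}\big(Y_2+O(\sqrt m\,r^{-1})\big)\qquad(r\geq3),$$
uniformly over elements of $\HH$ with small mass. Since $d_2/\alpha_2=K_\infty^2$, Theorem \ref{multi}(b) gives $|Y_2|\leq(K_\infty+o(1))\sqrt m$ as $m\to0$. The upper bound follows from (\ref{Kasym}). For the lower bound, use (\ref{realize}) to find a $k$ supported in $B_1$ with $1-\eta<\EE(k)<1$ such that the degree two coefficient of $u_k$ exceeds $(1-\eta)K_\infty$ in some direction. Apply Lemma \ref{examples} with $t=\sqrt{\mu_i}$. In that direction both terms in the display are positive, and at $r=a_i$ their sum is at least $(1-\eta-o(1))S_0(\mu_i,a_i)$.
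\end{proof}

\section{Proof of Theorem \ref{general}}

We start from a chart in which all estimates have the right order but unspecified constants. It is constructed in Appendix A.

\begin{lem}\label{chart}
Let $(M,g)$ be as in Theorem \ref{general}, and let $\eta\in(0,\frac12)$. There are a Lipschitz function $z:\rr^n\to[0,1]$, equal to $1$ near infinity, and an embedding $\Phi$ of $V=\{z>0\}$ into $M$, asymptotic to the end, such that $\gamma=\Phi^*g$ satisfies $|\gamma-\delta|\leq\eta$,
$$\int_{\rr^n}|\nabla z|^2+\int_V(|\pa\gamma|^2+R_\gamma)\leq C(n,\eta)\,m,$$
and $|\gamma^{ij}\Gamma_{ij}^k|\leq\eta|\pa\gamma|+\beta$ for a function $\beta$ with $\|\beta\|_{L^n(V)}\leq1$.
\end{lem}

We wish to deform $g$ in this chart. The difficulty is that a deformation creates negative scalar curvature proportional to $|\pa\gamma|^2$, and an $L^1$ bound on this function does not prevent a loss of coercivity. The Hardy-type inequality in the next lemma removes the difficulty. The computation behind it is of the kind used by R.\ Bartnik for nearly flat metrics \cite[Section 5]{Bar86}. Functions on $M$ are regarded as functions on $V$ by means of $\Phi$.

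\begin{lem}\label{hardy}
Fix a sufficiently small $\eta=\eta(n)$. There are a compact set $Z\supset\rr^n\smallsetminus V$, a smooth tensor $h\in\dot H^1(\rr^n)$ with $|h|\leq\eta$ and $\gamma=\delta+h$ off $Z$, and a smooth $\zeta:\rr^n\to[0,1]$ that vanishes near $Z$ and equals $1$ near infinity, with the following properties. The function $P=|\pa h|+|\nabla\zeta|$ is supported in $V$, and
\begin{gather}
\capa Z+\|P\|_2^2+\|h\|_{2^*}^2+\|1-\zeta\|_{2^*}^2\leq Cm,\label{small}\\
\|P\phi\|_2+\|\zeta\phi\|_{2^*}\leq C\|\nabla\phi\|_{L^2(M)}\label{hardyineq}
\end{gather}
whenever $\phi\in\dot H^1(M)$ or $1+\phi$ is admissible.
\end{lem}

\begin{proof}
Put $f=\frac12\log\det\gamma$ and $\Gamma^k=\gamma^{ij}\Gamma^k_{ij}$. Dividing (\ref{einstein}) by $e^f$ gives
$$R_\gamma=\pa_k(\Gamma^k-\gamma^{kl}\pa_lf)-\gamma^{kl}\pa_kf\pa_lf+\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk}.$$
The last term is $-\frac14|\pa\gamma|^2+\frac12\pa_l\gamma_{ik}\pa_k\gamma_{il}+O(\eta|\pa\gamma|^2)$, and
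$$\pa_l\gamma_{ik}\pa_k\gamma_{il}=|\dv\gamma|^2+\pa_l\big((\gamma-\delta)_{ik}\pa_k\gamma_{il}\big)-\pa_k\big((\gamma-\delta)_{ik}\pa_l\gamma_{il}\big).$$
Also $\dv\gamma=\nabla f+\Gamma+O(\eta|\pa\gamma|)$, so $\frac12|\dv\gamma|^2\leq|\nabla f|^2+C\eta|\pa\gamma|^2+C\beta^2$. The constants so far do not depend on $\eta$. Since $R_\gamma\geq0$, for small $\eta$ we conclude that
$$\tfrac18|\pa\gamma|^2\leq\dv J+C\beta^2\qquad\text{for a vector field $J$ with }|J|\leq C|\pa\gamma|.$$
Multiply by $\psi^2$, integrate by parts, and use $\|\beta\psi\|_2\leq\|\psi\|_{2^*}$. This gives
\begin{equation}\label{cacc}
\int\psi^2|\pa\gamma|^2\leq C\int|\nabla\psi|^2
\end{equation}
for Lipschitz $\psi$ with compact support in $V$.

Choose a compact smooth region $Z_0\subset\{z<\frac12\}$ whose interior contains $\{z=0\}$. Let $w$ vanish on $Z_0$, be Euclidean harmonic elsewhere, and tend to $1$ at infinity. (If $z>0$ everywhere, take $w=1$.) Then $0\leq w\leq1$, and comparison with $(2z-1)_+$ gives $\int|\nabla w|^2\leq Cm$. Let $\phi$ be a smooth function on $M$ that vanishes near infinity in the distinguished end. Testing $\Delta w=0$ against $w\phi^2$ gives $\int\phi^2|\nabla w|^2\leq4\int_V|\nabla\phi|^2$. Applying (\ref{cacc}) and the Sobolev inequality to $w\phi$, we get
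$$\big\|(w|\pa\gamma|+|\nabla w|)\phi\big\|_2+\|w\phi\|_{2^*}\leq C\|\nabla\phi\|_{L^2(M)}.$$
Fix a smooth $\theta:\rr\to[0,1]$ equal to $0$ on $(-\infty,\frac35]$ and to $1$ on $[\frac45,\infty)$. Set
$$Z=\{w\leq\tfrac12\},\qquad h=\theta(2w)(\gamma-\delta),\qquad\zeta=\theta(w).$$
Then $P\leq C(w|\pa\gamma|+|\nabla w|)$, $\zeta\leq2w$, $\capa Z\leq C\int|\nabla w|^2$, and $h\to0$ at infinity. This gives (\ref{small}), and (\ref{hardyineq}) follows by density.
\end{proof}

From now on $\gamma$ denotes $\delta+h$, which is defined on all of $\rr^n$. For a function or tensor $k$, we use the scale-invariant norm
$$\sigma(k)=\|k\|_\infty+\|\pa k\|_n.$$
Let $\mathcal D$ be the completion of $C_c^\infty(\rr^n)$ in the norm $\sigma(k)+\|\pa k\|_2$.

\begin{lem}\label{dual}
For every function $\phi\in\mathcal D$ and every TT tensor $k\in\mathcal D$,
$$\left|\int b(\pa h)\cdot\nabla\phi\right|\leq Cm\,\sigma(\phi),\qquad|\QQ(h,k)|\leq\tfrac12\sqrt\MM\,\|\pa k\|_2+Cm\,\sigma(k).$$
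\end{lem}

\begin{proof}
For the first inequality we may take $\phi\in C_c^\infty$. Multiply (\ref{einstein}) by $\zeta\phi$ and integrate. Since $R_\gamma\geq0$ on $\supp\zeta$ and $\int(\zeta R_\gamma+P^2)\leq Cm$, we get $|\int\zeta\,b_\gamma(\pa h)\cdot\nabla\phi|\leq Cm\|\phi\|_\infty$. Replacing $\zeta b_\gamma$ by $b$ changes the integral by at most
$$C\|\pa h\|_2\,\big\||h|+1-\zeta\big\|_{2^*}\|\nabla\phi\|_n\leq Cm\|\nabla\phi\|_n.$$

For the second inequality, first let $k\in C_c^\infty$ be any tensor with $\|\pa k\|_2^2\leq5\MM$ and $\sigma=\sigma(k)\leq\sigma_0$, where $\sigma_0(n)$ is small. Let $\tilde\gamma=\gamma+\zeta k$, and let $\tilde g=g+\Phi_*(\zeta k)$ be the corresponding metric on $M$. It has mass $m$. By (\ref{einstein}),
$$R_{\tilde g}dV_{\tilde g}-R_gdV_g=(\dv J+D)\,dy,$$
where
$$J=b_{\tilde\gamma}(\pa\tilde\gamma)-b_\gamma(\pa\gamma),\qquad D=q_{\tilde\gamma}(\pa\tilde\gamma,\pa\tilde\gamma)-q_\gamma(\pa\gamma,\pa\gamma)$$
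are supported in $\supp(\zeta k)$. Substitute $\pa\tilde\gamma=\pa h+\zeta\pa k+\pa\zeta\otimes k$. With $N=\sigma P+(|h|+1-\zeta+\sigma)|\pa k|$, we find
$$|J-b(\pa k)|\leq CN,\qquad|D-2q(\pa h,\pa k)-q(\pa k,\pa k)|\leq CN(P+|\pa k|).$$
By (\ref{small}) and H\"older's inequality, $\|N\|_2\leq C\sigma\sqrt m$. Hence
\begin{equation}\label{JD}
\|J\|_2\leq\|b(\pa k)\|_2+C\sigma\sqrt m,\qquad\int D=2\QQ(h,k)+\QQ(k,k)+O(\sigma m).
\end{equation}
With $N_1=\sigma P+\zeta|\pa k|$ and $N_2=P+\zeta|\pa k|$, we also have $|J|\leq CN_1$ and $|D|\leq CN_1N_2$. Let $\phi$ be as in (\ref{hardyineq}), and put $T=\|\nabla\phi\|_{L^2(M,g)}$. Then $\|N_1\phi\|_2\leq C\sigma T$ and $\|N_2\phi\|_2\leq CT$, while $\|N_2\|_2\leq C\sqrt m$. So
\begin{equation}\label{errors}
\int\big(|\phi||\nabla\phi||J|+\phi^2|D|\big)\leq C\sigma T^2,\qquad\int|\phi D|\leq C\sigma\sqrt m\,T.
\end{equation}
As $R_g\geq0$, the first of these shows that $\tilde g$ is coercive if $\sigma_0$ is small. For admissible $v=1+\phi$, (\ref{JD}) and (\ref{errors}) give
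\begin{align*}
I_{\tilde g}(v)&\geq3T^2-2\int(1+\phi)\nabla\phi\cdot J+\int(1+\phi)^2D\\
&\geq T^2-CT\big(\|b(\pa k)\|_2+\sigma\sqrt m\big)+\int D.
\end{align*}
Minimizing over $T$ and applying Lemma \ref{pmt}, we obtain
\begin{equation}\label{second}
\MM\geq2\QQ(h,k)+\QQ(k,k)-C\|b(\pa k)\|_2^2-C\sigma(k)m.
\end{equation}

Now let $k\in\mathcal D$ be TT and nonzero. By homogeneity we may assume that $\|\pa k\|_2^2=4\MM$, so that the claim reads $|\QQ(h,k)|\leq\MM+Cm\sigma(k)$. If $\sigma(k)\geq\sigma_0$, this follows from $|\QQ(h,k)|\leq Cm$. Otherwise (\ref{second}) holds for $\pm k$ by approximation. Since $b(\pa k)=0$ and $\QQ(k,k)=-\MM$, it gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Only the decomposition of $h$ remains. For a tensor $\psi\in C_c^\infty(\rr^n)$, let $k=(-\Delta)^{-1}\psi^{TT}$. This is the convolution of $\psi$ with a kernel that is homogeneous of degree $2-n$ and smooth away from the origin. Hence $k\in\mathcal D$. Moreover $\sigma(k)\leq C\|\psi\|_{L^{n/2,1}}$, by H\"older's inequality in Lorentz spaces and the Hardy--Littlewood--Sobolev inequality. By (\ref{Q}) and Lemma \ref{dual},
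$$\left|\int\langle h^{TT},\psi\rangle\right|=4|\QQ(h,k)|\leq2\sqrt\MM\,\|\psi^{TT}\|_{\dot H^{-1}}+Cm\|\psi\|_{L^{n/2,1}}.$$
By the Hahn--Banach theorem, a linear functional bounded by a sum of two seminorms is a sum of two functionals, each bounded by one of them. The dual of $L^{n/2,1}$ is $L^{n/(n-2),\infty}$. Thus $h^{TT}=\tau+e_1$, where $\tau$ is TT, $\|\pa\tau\|_2^2\leq4\MM=8(n-1)\omega m$, and $\|e_1\|_{L^{n/(n-2),\infty}}\leq Cm$.

Similarly, for a function $\psi\in C_c^\infty$ and $\phi=(-\Delta)^{-1}\psi$,
$$c_n\left|\int u_h\psi\right|=\left|\int b(\pa h)\cdot\nabla\phi\right|\leq Cm\|\psi\|_{L^{n/2,1}}.$$
So $\|u_h\|_{L^{n/(n-2),\infty}}\leq Cm$. By (\ref{york}), the theorem holds with $e=e_1-\frac4{n-2}u_h\delta$.
\end{proof}

\appendix
\section{Coordinates from minimal graphs}

Here we prove Lemma \ref{chart}. The minimal graphs, their barriers, and the use of positivity to bound their second fundamental forms are taken from Wang and Zhang \cite{WZ26}. We give the argument in full because we need a capacity bound and a gauge condition. Making the metric Euclidean near infinity shortens the asymptotic analysis. Constants in this appendix may depend on $n$ and $\eta$.

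\begin{proof}[Proof of Lemma \ref{chart}]
\emph{Step 1: flattening the ends.} We use the density theorem of Schoen and Yau (\cite{SY81b}; see also \cite[Chapter 3]{Lee19}). It provides metrics $g'$ on $M$ with $R_{g'}\geq0$, harmonically flat near infinity in each end, whose masses converge to those of $g$, and such that $r^{p'}(|g'-g|+r|\nabla^gg'|)\to0$ uniformly for some $p'>(n-2)/2$. Here $r$ is extended to a positive function on $M$.

Fix such a $g'$ with mass at most $2m$. In each end replace its conformal factor $U'$ by $1+\chi(r/L)(U'-1)$, and call the result $g_*$. Its scalar curvature $R_*$ is nonnegative off the annuli $L<r<2L$. For large $L$ we have $|R_*|\leq CmL^{-n}$ on the distinguished annulus, and $|R_*|\leq C(g')L^{-n}$ on the others. By choosing first $g'$ and then $L$, we can make
\begin{equation}\label{close}
\sup|g_*-g|+\|\nabla^gg_*\|_{L^n}+m^{-1/2}\|\nabla^gg_*\|_{L^2}
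\end{equation}
as small as we like.

\emph{Step 2: the graphs.} Fix $j\in\{1,\dots,n\}$ and a small $\lambda=\lambda(n,\eta)>0$. Let $l=\lambda x^j$ in the distinguished end and $l=0$ in the others. We claim that the minimal surface equation on $(M,g_*)$ has a solution $u=u^j$ with $|\nabla u|\leq C$ on $r\geq L$ and $\pa^i(u-l)=O(r^{5/2-n-i})$ for all $i$, in every end.

Rescale so that $L=1$, and let $\psi(r)=\epsilon r^{5/2-n}$. Then $\Delta\psi\leq-c|\nabla^2\psi|$. If $\epsilon$ and $\lambda$ are small in terms of $n$, it follows that $l+\psi$ is a supersolution of the minimal surface equation on $r>2$. Decrease $\lambda$ so that $l+\psi>\psi(4)$ on $r=3$ and $l+\psi<\psi(4)$ on $r=5$. We obtain a global supersolution by taking $l+\psi$ on $r\geq5$, $\min(l+\psi,\psi(4))$ on $3\leq r\leq5$, and the constant $\psi(4)$ on the rest of $M$. A subsolution is built in the same way from $l-\psi$.

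We use two standard facts about minimal graphs over Riemannian manifolds (\cite{Spr07}; see also \cite[Section 3.1]{WZ26}). The Dirichlet problem with smooth data is solvable on a compact domain with smooth strictly mean convex boundary. Also, the gradient of a solution at the center of a small ball is bounded in terms of its oscillation and the geometry of the ball. Solve the Dirichlet problem with data $l$ on large coordinate spheres. The solutions lie between the barriers, so a subsequence converges to a solution $u$ on $M$ lying between the barriers. The rescaled metric is uniformly close to $\delta$ on $r\geq\frac12$, so the gradient estimate on balls of radius $r/4$ gives $|\nabla u|\leq C$ on $r\geq1$. On $r>2$, the function $u-l$ solves a linear uniformly elliptic equation whose coefficients have scale-invariant derivative bounds. Schauder estimates and $|u-l|\leq\psi$ for $r\geq5$ give the asserted decay. We now return to the original scale.

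\emph{Step 3: the Hessian bound.} The graph metric $\hat g=g_*+du^2$ is complete, and it approaches the flat metric $\delta+dl^2$ at the rate $r^{3/2-n}$. It is therefore asymptotically flat with mass zero. Let $A$ and $\nu$ be the second fundamental form and unit normal of the graph in $M\times\rr$, and let $\Theta=(1+|du|_{g_*}^2)^{-1/2}$. The Gauss and Jacobi equations read
$$R_{\hat g}=R_*-2\ric(\nu,\nu)-|A|^2,\qquad\Delta_{\hat g}\Theta=-\big(|A|^2+\ric(\nu,\nu)\big)\Theta.$$
They combine to give $R_{\hat g}=R_*+|A|^2+2\Theta^{-1}\Delta_{\hat g}\Theta$, a case of the identity of Schoen and Yau \cite{SY81a}. Since $\nabla\Theta=O(r^{1/2-n})$, integration by parts produces no flux at infinity. Completing the square, we get
$$I_{\hat g}(v)\geq\int\big((c_n-2)|\nabla v|_{\hat g}^2+(R_*+|A|^2)v^2\big)\,dV_{\hat g}$$
for $v$ admissible or compactly supported.

On $r\geq L$ the metric $\hat g$ is uniformly equivalent to $\delta$. By the Sobolev inequality there, the negative part of $R_*$ contributes at most $Cm+C(g')L^{2-n}\int|\nabla v|^2_{\hat g}\,dV_{\hat g}$, and the term $Cm$ is absent if $v$ has compact support. For large $L$, therefore, $\hat g$ is coercive. Lemma \ref{pmt} provides a minimizer $v_j$ with $I_{\hat g}(v_j)\leq0$, and so
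\begin{equation}\label{hess}
\int\big(|\nabla v_j|_{\hat g}^2+|A|^2v_j^2\big)\,dV_{\hat g}\leq Cm.
\end{equation}
Let also $v_0$ be the minimizer of $I_g$, so that $I_g(v_0)\leq\MM$.

\emph{Step 4: the chart.} Let $F=\lambda^{-1}(u^1,\dots,u^n)$ and $\mathcal G^{ij}=g_*(dF^i,dF^j)$. Choose a smooth cutoff $\vartheta$ on symmetric matrices that equals $1$ near $I$ and is supported where $|\mathcal G^{-1}-I|<\eta/2$. With $\theta$ as in the proof of Lemma \ref{hardy}, put
$$\zeta_0=\vartheta(\mathcal G)\prod_{j=0}^n\theta(v_j).$$
This function equals $1$ near infinity in the distinguished end and $0$ near infinity in the others. On its support, $F$ is a local diffeomorphism and all $v_j\geq\frac35$. The metrics $g$, $g_*$, $F^*\delta$ and the graph metrics are uniformly equivalent there, and $A=\pm\Theta\nabla_{g_*}^2u$. So (\ref{hess}) and $I_g(v_0)\leq\MM$ give
\begin{equation}\label{good}
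\int_{\supp\zeta_0}\big(|\nabla_{g_*}^2F|^2+|\nabla\zeta_0|^2+R_g\big)\,dV_g\leq Cm.
\end{equation}

Since $F-x\to0$ in $C^1$ at infinity, $F$ is proper on $\supp\zeta_0$, and each distant point has exactly one preimage there. Near any point of $\rr^n$, all preimages in $\supp\zeta_0$ are accounted for by finitely many smooth local inverses of $F$. Let $z_1(y)\geq z_2(y)$ be the two largest values of $\zeta_0$ on $F^{-1}(y)$, counted with repetition and padded with zeros. These functions are Lipschitz, and the area formula gives
$$\int(|\nabla z_1|^2+|\nabla z_2|^2)\leq C\int_M|\nabla\zeta_0|^2\leq Cm.$$
Set $z=z_1-z_2$. Where $z(y)>0$, let $\Phi(y)$ be the unique point of $F^{-1}(y)$ at which $\zeta_0$ is largest. Locally $\Phi$ is one of the smooth inverses of $F$, and $F\circ\Phi$ is the identity. So $\Phi$ is an embedding asymptotic to the end.

We have $\Phi^*g_*=\mathcal G^{-1}$, so $|\gamma-\delta|\leq\eta$ when (\ref{close}) is small. The Christoffel symbols of $\gamma$ are $\Gamma^k_{ij}=-\nabla_g^2F^k(\pa_i,\pa_j)$, so $|\pa\gamma|$ is comparable to $|\nabla^2_gF|$. Also $|\nabla_g^2F-\nabla_{g_*}^2F|\leq C(n)|\nabla^gg_*|$ on $\supp\zeta_0$. The integral bound now follows from (\ref{close}) and (\ref{good}). Finally, the minimal surface equation gives $|\Delta_{g_*}F|\leq C(n)\lambda^2|\nabla_{g_*}^2F|$ on $\supp\zeta_0$. Hence
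$$|\gamma^{ij}\Gamma^k_{ij}|=|\Delta_gF^k|\leq C(n)\big(\lambda^2+|g_*-g|\big)|\pa\gamma|+C(n)|\nabla^gg_*|.$$
For small $\lambda$ and small (\ref{close}), this is the last assertion of the lemma, with $\beta=C(n)|\nabla^gg_*|$.
\end{proof}

\begin{thebibliography}{SY81b}

\bibitem[Bar86]{Bar86} R.\ Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm.\ Pure Appl.\ Math.\ 39 (1986).

\bibitem[BZ26]{BZ26} Y.\ Bi and J.\ Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.

\bibitem[Bra01]{Bra01} H.\ Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J.\ Differential Geom.\ 59 (2001).

\bibitem[BF02]{BF02} H.\ Bray and F.\ Finster, \emph{Curvature estimates and the positive mass theorem}, Comm.\ Anal.\ Geom.\ 10 (2002).

\bibitem[BL09]{BL09} H.\ Bray and D.\ Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math.\ J.\ 148 (2009).

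\bibitem[BW26]{BW26} S.\ Brendle and Y.\ Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem[BD68]{BD68} D.\ Brill and S.\ Deser, \emph{Variational methods and positive energy in general relativity}, Ann.\ Physics 50 (1968).

\bibitem[DS25]{DS25} C.\ Dong and A.\ Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent.\ Math.\ 239 (2025); arXiv:2302.07414.

\bibitem[HI01]{HI01} G.\ Huisken and T.\ Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J.\ Differential Geom.\ 59 (2001).

\bibitem[Lee09]{Lee09} D.\ Lee, \emph{On the near-equality case of the positive mass theorem}, Duke Math.\ J.\ 148 (2009); arXiv:0705.0677.

\bibitem[Lee19]{Lee19} D.\ Lee, \emph{Geometric Relativity}, Graduate Studies in Mathematics 201, Amer.\ Math.\ Soc., 2019.

\bibitem[Sch89]{Sch89} R.\ Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, in Lecture Notes in Math.\ 1365, Springer, 1989.

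\bibitem[SY79]{SY79} R.\ Schoen and S.-T.\ Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm.\ Math.\ Phys.\ 65 (1979).

\bibitem[SY81a]{SY81a} R.\ Schoen and S.-T.\ Yau, \emph{Proof of the positive mass theorem II}, Comm.\ Math.\ Phys.\ 79 (1981).

\bibitem[SY81b]{SY81b} R.\ Schoen and S.-T.\ Yau, \emph{The energy and the linear momentum of space-times in general relativity}, Comm.\ Math.\ Phys.\ 79 (1981).

\bibitem[Spr07]{Spr07} J.\ Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\rr$}, Pure Appl.\ Math.\ Q.\ 3 (2007).

\bibitem[WZ26]{WZ26} G.\ Wang and Y.\ Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem[Wit81]{Wit81} E.\ Witten, \emph{A new proof of the positive energy theorem}, Comm.\ Math.\ Phys.\ 80 (1981).

\bibitem[Wiy21]{Wiy21} D.\ Wiygul, \emph{Second-order mass estimates for static vacuum metrics with small Bartnik data}, arXiv:2110.12771.

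\end{thebibliography}

\end{document}
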